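\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[A discrete Hitchin--Wolf theorem]{A discrete Hitchin--Wolf theorem for constant mean curvature surfaces on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

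\begin{abstract}
We construct discrete spacelike constant mean curvature (CMC) surfaces in Minkowski $3$-space on graphs with arbitrary vertex and face degrees, by gluing polygons whose Gauss images have their vertices on confocal ellipses. These surfaces have an associated family and a Sym--Bobenko formula, and they are governed by a strictly convex functional. On a closed surface of genus at least two we prove that every admissible discrete Hopf differential determines exactly one of them, and that its whole associated family has Fuchsian holonomy. Under refinement, the surfaces and their holonomies converge to those given by the theorem of Hitchin and Wolf. The local theory also holds in Euclidean space.
\end{abstract}
\maketitle

\section*{Introduction}
A smooth CMC surface is a critical point of a functional, and it also belongs to a loop of surfaces, its associated family. Discretizations usually keep only one of these properties. The triangulated surfaces of Pinkall and Polthier \cite{PP} are variational, while the nets of Bobenko and Pinkall \cite{BP} are integrable. Lam \cite{Lam} related the two approaches for minimal surfaces. Hoffmann, Kobayashi and Ye \cite{HKY} then built CMC surfaces and their associated families on general graphs from a Toda system, with the Hopf differential given by a labelling of the graph. Their theory is local, and they ask how the integrable and the variational approaches can be joined for non-zero mean curvature.

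General graphs are needed above all for closed surfaces of higher genus. There the smooth theory has a complete answer in Minkowski space $\R^{2,1}$. By a theorem of Hitchin \cite{Hi} and Wolf \cite{Wo}, every holomorphic quadratic differential $Q$ on a closed Riemann surface of genus at least two determines a unique solution of the sinh-Gordon equation. This solution gives a loop of harmonic maps onto hyperbolic surfaces. They are the Gauss maps of equivariant spacelike CMC surfaces with Hopf differentials $e^{2i\mu}Q$, see \cite{KS}. The purpose of this paper is to prove a discrete version of this theorem, with no smallness assumption, and to show that it converges to the smooth one.

The closest earlier work is on circle and ring patterns. Hyperbolic circle patterns on closed surfaces minimize a convex functional \cite{BS}, and circle patterns on rhombic graphs are integrable \cite{BMS}. They correspond to the case $Q=0$. Bobenko \cite{Bo} showed that orthogonal ring patterns are governed by the equation Q4 of \cite{ABS}. Bobenko, Hoffmann and Smeenk \cite{BHS} constructed CMC surfaces in $\R^3$ and $\R^{2,1}$ from them, and solved boundary value problems in $\R^{2,1}$ by convexity. These surfaces live on quadrilateral graphs that model curvature lines, and \cite{BHS} leaves their loop group description for later. The Toda system of Q4 on general graphs is known \cite{ABS, AS}, and convex functionals for it were found by Bobenko and G\"unther \cite{BG}.

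Our starting point is that this Toda system has a geometric meaning on every labelled graph. We replace the circles by confocal ellipses. Ivory's theorem (see \cite{IT}) says that the two diagonals of a quadrilateral bounded by confocal conics are equal, and this is exactly what is needed to glue adjacent faces. The use of Ivory's theorem to produce rigid motions goes back to Bianchi's work on deformations of quadrics. Sliding all vertices along their ellipses gives the associated family, and the Toda system says that the faces close up around each vertex.

The results are stated in Section \ref{sc:main}. Sections \ref{sc:ivory} and \ref{sc:toda} contain the local theory, Section \ref{sc:global} the global theorem, and Section \ref{sc:conv} the convergence proof. Section \ref{sc:euclid} treats the local theory in $\R^3$. Our surfaces use the labellings of \cite{HKY}, but they form a different class from the skew parallelogram nets studied there, and the global results are proved only in $\R^{2,1}$.

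\section*{Convention}
\begin{align*}
\G:\quad&\text{a cellular decomposition of a closed connected oriented surface $M$}\\
\widetilde\G:\quad&\text{its lift to the universal cover $\widetilde M$}\\
\mathcal D:\quad&\text{the quadrilateral graph joining the vertices of $\G$ to its faces}\\
v,w;\ F:\quad&\text{vertices and a face of $\G$}\\
\sn,\cn,\dn:\quad&\text{the Jacobi functions of modulus $k\in(0,1)$, with $k'=\sqrt{1-k^2}$}\\
K,K',T:\quad&\text{the quarter periods, and $T=\pi K'/(2K)$}
\end{align*}
A sum $\sum_w$ runs over the oriented edges $vw$ that start at $v$. On $\R^{2,1}$ we use $\langle a,b\rangle=-a_0b_0+a_1b_1+a_2b_2$ and the product $\boxtimes$ defined by $\langle a\boxtimes b,c\rangle=\det(a,b,c)$. The upper sheet of $\langle a,a\rangle=-1$ is $\Hy$. A \emph{motion} is an isometry of $\R^{2,1}$ that preserves orientation and time orientation.

\section{Main results}\label{sc:main}

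\subsection{Labellings and CMC pairs}
An edge of $\mathcal D$ is a corner $(F,v)$ of $\G$. As in \cite{HKY}, a \emph{labelling} is a function $\alpha$ on these edges with equal values on opposite edges of each quadrilateral. We assume that $|\alpha|=1$ and that the two values on each quadrilateral differ. If the edge $e$ of $\G$ runs from $v$ to $w$ and has $F$ on its left, define $\theta_e\in(0,\pi)$ by
\[
\alpha(F,w)=e^{2i\theta_e}\alpha(F,v).
\]
This does not depend on the orientation of $e$. Put $\Theta_v=\sum_w(\pi-\theta_{vw})\in\pi\Z$.

\begin{Definition}
The labelling is \emph{admissible} if $\sum_{e\in\partial F}\theta_e=2\pi$ for every face $F$, and $\Theta_v\ge2\pi$ for every vertex $v$.
\end{Definition}

Replace each quadrilateral of $\mathcal D$ by a rhombus with side $\delta$ and with angle $\theta_e$ at the two faces. The result is a flat surface with cone angles $\Theta_v$, on which $\alpha$ is the square of the edge direction. So $Q=dz^2$ is a holomorphic quadratic differential, and its zero at $v$ has order $\Theta_v/\pi-2$. If $M$ has genus $g$, then
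\begin{equation}\label{eq:GB}
\sum_v(\Theta_v-2\pi)=4\pi(g-1).
\end{equation}

\begin{Example}\label{ex:sub}
Take any edge-to-edge tiling of the flat surface of a holomorphic quadratic differential by rhombi, for instance by squares. Divide each rhombus into $m\times m$ rhombi with $m$ even. This gives an admissible labelling for which all old vertices belong to $\G$.
\end{Example}

For each face $F$ choose angles $\varphi_{F,v}\in\R/2\pi\Z$ with $e^{2i\varphi_{F,v}}=\alpha(F,v)$ that increase by $\theta_e$ along each positively oriented edge of $F$. They are unique up to adding $\pi$ to all of them. Let $u_{\max}=\operatorname{arcosh}(1/k)$. For $0<u<u_{\max}$ put $d=\frac k2e^{u}$, $d^*=\frac k2e^{-u}$ and
\begin{equation}\label{eq:model}
m(u,s)=\left(\tfrac12\dn s,\ d\cn s,\ d\sn s\right),\quad
m^*(u,s)=\left(-\tfrac12\dn s,\ -d^*\cn s,\ d^*\sn s\right).
\end{equation}

\begin{Definition}[CMC pairs on general graphs]\label{def:pair}
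Let $k\in(0,1)$ and $\mu\in\R$. Two maps $f,f^*:\V(\widetilde\G)\to\R^{2,1}$, together with a function $u:\V(\widetilde\G)\to(0,u_{\max})$, form a \emph{CMC pair} if for every face $F$ there is a motion $\Psi_F$ such that, for all vertices $v$ of $F$,
\[
f_v=\Psi_F\,m(u_v,s_{F,v}),\qquad f^*_v=\Psi_F\,m^*(u_v,s_{F,v}),\qquad s_{F,v}=\tfrac{2K}{\pi}(\varphi_{F,v}+\mu).
\]
Its \emph{Gauss map} $N_v\in\Hy$ is the unit vector in the direction of $f_v-f_v^*$.
\end{Definition}

Adding $\pi$ to all $\varphi_{F,v}$ changes \eqref{eq:model} by the motion $\operatorname{diag}(1,-1,-1)$, so this choice does not matter.

\begin{Remark}
\mbox{}
\begin{enumerate}
\item Place Lorentzian spheres of radii $d_v$ and $d_v^*$ at $f_v$ and $f_v^*$. All spheres of a face touch one timelike line, the image of the $0$-axis under $\Psi_F$. Moreover
\[
d_vd_v^*=k^2/4,\qquad \langle f_v-f_v^*,f_v-f_v^*\rangle-d_v^2-(d_v^*)^2=k^2/2-1.
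\]
These are the Christoffel and Darboux relations satisfied by the sphere pairs of \cite{BHS}.
\item For fixed $u$, the direction of $m-m^*$ traces an ellipse in $\Hy$ with foci $(1,\pm k,0)/k'$. Its semi-axes $R>r$ satisfy $\cosh r=k'\cosh R$.
\item If all $\theta_e=\pi/2$ and all $s_{F,v}\in K\Z$, then opposite spheres of each face touch, and only the semi-axes of the ellipses occur. They are the radii of the hyperbolic rings of \cite{Bo,BHS}.
\end{enumerate}
\end{Remark}

The Gauss image of a face is a geodesic polygon in which consecutive vertices are distinct. Its interior angles $\gamma_{F,v}$ are defined modulo $2\pi$. We fix them by two requirements: they depend continuously on the values $u_v$, and they lie in $(0,\pi)$ when these values are equal, in which case the polygon is convex. The angles at a vertex of a CMC pair add up to a multiple of $2\pi$. We call the pair \emph{unbranched} if this sum is $2\pi$ at every vertex.

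\subsection{The variational principle and the global theorem}
We replace $u$ by the variable
\begin{equation}\label{eq:x}
x=\frac{\pi}{2K}\int_0^u\frac{dt}{\sqrt{1-k^2\cosh^2t}},
\end{equation}
which ranges over $(0,T)$. For $\theta\in(0,\pi)$ define
\begin{gather*}
\omega_\theta(t)=\sum_{j\in\Z}\frac{\sin\theta}{\cosh(t+4jT)-\cos\theta},\\
\Omega_\theta(t)=\int_0^t\omega_\theta(\tau)\,d\tau,\qquad
\Omega^*_\theta(t)=\int_0^t\omega_\theta(2T-\tau)\,d\tau.
\end{gather*}
Let $W_\theta$ and $W_\theta^*$ be the primitives of $\Omega_\theta$ and $\Omega_\theta^*$ that vanish at $0$. On an edge $e$ we always take $\theta=\theta_e$, and we often omit it. For $x:\V(\G)\to\R$ put
\[
S(x)=\sum_{e=vw}\bigl(W(x_v-x_w)+W^*(x_v+x_w)\bigr)-\sum_v(\Theta_v-2\pi)\,x_v.
\]
The critical points of $S$ are the solutions of the \emph{discrete sinh-Gordon equation}
\begin{equation}\label{eq:sg}
L(x)_v:=\sum_w\bigl(\Omega(x_v-x_w)+\Omega^*(x_v+x_w)\bigr)=\Theta_v-2\pi.
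\end{equation}

\begin{Theorem}[Discrete Hitchin--Wolf theorem]\label{thm:main}
Let $M$ have genus $g\ge2$, let $\alpha$ be an admissible labelling, and let $k\in(0,1)$.
\begin{enumerate}
\item The functional $S$ is strictly convex and has exactly one critical point $x$. It satisfies $0<x_v<T$ for all $v$.
\item For every $\mu$ there is exactly one unbranched CMC pair on $\widetilde\G$, up to motions. Its function $u$ corresponds to $x$ by \eqref{eq:x}. In particular the radii do not depend on $\mu$.
\item This pair is equivariant under a representation of $\pi_1(M)$ by motions. The linear part $\rho_\mu$ of the representation is Fuchsian, that is, discrete and faithful.
\item Write $\Psi_F(y)=\Phi_Fy+g_F$, and normalize one $\Psi_{F_0}$ to be the identity for all $\mu$. Then the Sym--Bobenko formula holds:
\[
(\partial_\mu\Phi_F)\Phi_F^{-1}\,y=-\tfrac{4K}{\pi}\,g_F\boxtimes y\qquad\text{for all }y\in\R^{2,1}.
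\]
\end{enumerate}
\end{Theorem}

Thus $\Phi$ is an extended frame, and $\mu\mapsto\rho_\mu$ is a loop in Teichm\"uller space.

\subsection{Convergence}
Let $Q\neq0$ be a holomorphic quadratic differential on a closed Riemann surface $M$ of genus $g\ge2$, with zero set $Z$. Let $\Delta$ be the Laplacian of the flat metric $|Q|$. The theorem of Hitchin and Wolf \cite{Hi,Wo} gives a unique function $\hat u$ on $M\setminus Z$ such that
\[
\Delta\hat u=2\sinh2\hat u
\]
and $e^{2\hat u}|Q|$ extends to a smooth metric on $M$. It satisfies $\hat u>0$. The forms $\mathrm I=e^{2\hat u}|Q|$ and $\mathrm{II}=\mathrm I+\Re(e^{2i\mu}Q)$ define an equivariant spacelike immersion $\hat f:\widetilde M\to\R^{2,1}$ of mean curvature $1$. Its Gauss map $\hat N$ is a harmonic diffeomorphism onto $\Hy$.

\begin{Theorem}[Convergence]\label{thm:conv}
Consider a sequence of admissibly labelled graphs whose rhombi, of side $\delta\to0$, tile $(M,Q)$. Assume that all angles lie in a fixed interval $[\theta_0,\pi-\theta_0]$ with $\theta_0>0$. Put $k=2\delta$ and fix $\mu$. Then the pairs of Theorem {\rm\ref{thm:main}} have the following properties.
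\begin{enumerate}
\item The functions $u$ converge to $\hat u$, uniformly on the vertices in any compact subset of $M\setminus Z$.
\item After suitable motions, $f$, $f^*$ and $N$ converge to $\hat f$, $\hat f-\hat N$ and $\hat N$, uniformly on the vertices in any compact subset of $\widetilde M$. This includes the umbilics.
\item The holonomy representations converge to that of $\hat f$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Square-tiled surfaces are dense among all pairs $(M,Q)$, and $\hat f$ depends continuously on $(M,Q)$. By Example \ref{ex:sub} and a diagonal argument, every surface $\hat f$ is therefore a limit of equivariant discrete ones.
\end{Remark}

\section{Ivory's theorem and the extended frame}\label{sc:ivory}
Put
\begin{align*}
n(u,s)&=m-m^*=(\dn s,\ k\cosh u\cn s,\ k\sinh u\sn s),\\
c(u,s)&=\tfrac12(m+m^*)=\tfrac12(0,\ k\sinh u\cn s,\ k\cosh u\sn s).
\end{align*}
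The relations $\cn^2=1-\sn^2$ and $\dn^2=1-k^2\sn^2$, together with the derivatives of the Jacobi functions, give
\begin{equation}\label{eq:id}
\langle n,n\rangle=k^2\cosh^2u-1,\qquad
\langle n,c\rangle=\tfrac{k^2}{2}\cosh u\sinh u,\qquad
\partial_sn=2\,n\boxtimes c.
\end{equation}
Let an edge $vw$ have the face $F$ on its left and $F'$ on its right. By the labelling property we may assume that $s_{F',v}=s_{F,w}$ and $s_{F',w}=s_{F,v}$. The next lemma therefore glues $F'$ to $F$.

\begin{Lemma}\label{lem:glue}
Let $u_1,u_2\in(0,u_{\max})$ and $0<s_2-s_1<2K$. There is exactly one motion $y\mapsto Ry+t$ that maps
\[
(m,m^*)(u_1,s_2)\mapsto(m,m^*)(u_1,s_1),\qquad (m,m^*)(u_2,s_1)\mapsto(m,m^*)(u_2,s_2).
\]
If a dot denotes $\partial_{s_1}+\partial_{s_2}$, then $\dot RR^{-1}y=-2\,t\boxtimes y$.
\end{Lemma}
\begin{proof}
Write $n_1=n(u_1,s_1)$, $n_2=n(u_2,s_2)$, $n_1'=n(u_1,s_2)$ and $n_2'=n(u_2,s_1)$, and use the same notation for $c$. Each component of $n$ and of $c$ is a function of $u$ times one of $\dn s$, $\cn s$, $\sn s$. Hence $\langle n_1,n_2\rangle$, $\langle n_1,c_2\rangle$ and $\langle c_1,n_2\rangle$ are symmetric in $s_1$ and $s_2$. For the first product this is Ivory's theorem.

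The vectors $n_1,n_2$ are future timelike and linearly independent. By the symmetry and \eqref{eq:id}, there is a unique linear motion $R$ with $Rn_j'=n_j$ for $j=1,2$. A vector $y$ is determined by $\langle y,n_1\rangle$, $\langle y,n_2\rangle$ and $\det(n_1,n_2,y)$. The first two numbers agree for $y=c_2-c_1$ and for $y=R(c_2'-c_1')$, again by the symmetry and \eqref{eq:id}. The last identity in \eqref{eq:id} gives
\[
2\det(n_1,n_2,c_2-c_1)=\langle n_1,\dot n_2\rangle+\langle\dot n_1,n_2\rangle=(\partial_{s_1}+\partial_{s_2})\langle n_1,n_2\rangle,
\]
and the same holds with primes. So the third number agrees as well. Thus $t:=c_1-Rc_1'=c_2-Rc_2'$. Since $m=c+n/2$ and $m^*=c-n/2$, this is the required motion.

Differentiating $Rn_j'=n_j$ gives $\dot RR^{-1}n_j=2n_j\boxtimes(c_j-Rc_j')=-2t\boxtimes n_j$. An element of $\mathfrak{so}(2,1)$ is determined by its values on $n_1$ and $n_2$, which proves the last claim.
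\end{proof}

We call this motion the \emph{transition} from $F'$ to $F$. For a CMC pair it equals $\Psi_F^{-1}\Psi_{F'}$. The product of the transitions around a vertex $v$ fixes the two points $m$ and $m^*$ that belong to $v$. It is therefore a rotation about the timelike line through them. Its action on the tangent plane of $\Hy$ at $N_v$ shows that its angle is $\pm\sum_F\gamma_{F,v}$.

\section{Corner angles and the elliptic Toda system}\label{sc:toda}
We now compute the sum of the angles. Identify $\Hy$ with the unit disc by $N\mapsto(N_1+iN_2)/(1+N_0)$, and put
\[
P(z)=\frac{k\cn\zeta}{k'+\dn\zeta},\qquad \zeta=\frac{2Kz}{\pi i}.
\]
By Appendix \ref{app}, $P$ is an even elliptic function of degree two with periods $4T$ and $2\pi i$, and
\begin{equation}\label{eq:P}
P(\bar z)=\overline{P(z)},\qquad P(z+\pi i)=-P(z),\qquad P(z+2T)=1/P(z).
\end{equation}

\begin{Lemma}\label{lem:disc}
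For $|u|<u_{\max}$ and $s=2K\varphi/\pi$, the direction of $n(u,s)$ is the point $P(x+i\varphi)$ of the disc.
\end{Lemma}
\begin{proof}
Let $\varrho=(1-k^2\cosh^2u)^{1/2}$ and $N=n/\varrho$. Direct differentiation gives
\[
\varrho\,\partial_uN=\varrho^{-2}\bigl(k^2\cosh u\sinh u\dn s,\ k\sinh u\cn s,\ kk'^2\cosh u\sn s\bigr)=-N\boxtimes\partial_sN.
\]
The map $N\boxtimes{}$ rotates the tangent plane of $\Hy$ by $\pi/2$. By \eqref{eq:x}, $N$ is therefore a holomorphic function of $x+i\varphi$. For $u=0$ its disc coordinate is $k\cn s/(k'+\dn s)$.
\end{proof}

For $x,y\in\R$ define
\[
a_\theta(x,y)=\int_{x-y}^{2T-x-y}\omega_\theta(t)\,dt=\pi-\theta-\Omega_\theta(x-y)-\Omega_\theta^*(x+y).
\]
The second equality uses $\int_0^{2T}\omega_\theta=\pi-\theta$, see Lemma \ref{lem:omega}. Equation \eqref{eq:sg} is equivalent to
\begin{equation}\label{eq:angle}
\sum_wa(x_v,x_w)=2\pi.
\end{equation}

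\begin{Proposition}\label{prp:angle}
For any values $x_v\in(0,T)$ and any $\mu$, we have $\sum_F\gamma_{F,v}=\sum_wa(x_v,x_w)$. In particular this sum does not depend on $\mu$.
\end{Proposition}
\begin{proof}
We use the theta function
\[
\vartheta(z)=\sinh\frac z2\,\prod_{j\ge1}(1-e^{z-4jT})(1-e^{-z-4jT}).
\]
It is odd and real on $\R$, and it has simple zeros at the periods of $P$. It satisfies $\vartheta(z+2\pi i)=-\vartheta(z)$ and $\vartheta(z+4T)=-e^{z+2T}\vartheta(z)$. Differentiating the factors gives
\begin{equation}\label{eq:argtheta}
\partial_t\arg\vartheta(t+i\theta)=-\tfrac12\omega_\theta(t).
\end{equation}

Let $z_0=x+i\varphi$ and $z_0^*=2T-\bar z_0$. By \eqref{eq:P}, $P(z_0^*)=1/\overline{P(z_0)}$. Comparing zeros and poles, we find
\begin{equation}\label{eq:factor}
\frac{P(z)-P(z_0)}{1-\overline{P(z_0)}P(z)}=C(z_0)\,\frac{\vartheta(z-z_0)\,\vartheta(z+z_0)}{\vartheta(z-z_0^*)\,\vartheta(z+z_0^*)},\qquad C(z_0)\ne0.
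\end{equation}
The argument of the left-hand side is the direction of the geodesic from $P(z_0)$ to $P(z)$. Put $z=y+i(\varphi+\theta)$ and $\sigma=2\varphi+\theta$. The theta quotient is then $U(\theta)V(\sigma)$, where
\[
U(\theta)=\frac{\vartheta(y-x+i\theta)}{\vartheta(x+y-2T+i\theta)},\qquad
V(\sigma)=\frac{\vartheta(x+y+i\sigma)}{\vartheta(y-x+2T+i\sigma)}.
\]
By \eqref{eq:argtheta}, $\arg U(\pm\theta)=\mp\frac12a_\theta(x,y)$ for $\theta\in(0,\pi)$. For $0<t<4T$, the number $\vartheta(t+i\sigma)$ is $\frac12e^{(t+i\sigma)/2}$ times a product of factors $1-\xi$ with $|\xi|<1$. Hence $V$ has a continuous argument $\tau(x,y,\sigma)$ on $(0,T]^2\times\R$ that is $2\pi$-periodic in $\sigma$ and vanishes for $x=y=T$.

Let $w'$, $v$, $w$ be consecutive vertices of $F$ in positive order, and put $\sigma_{F,vw}=\varphi_{F,v}+\varphi_{F,w}+2\mu$. The angle $\gamma_{F,v}$ is measured from the direction of $w$ to that of $w'$. So, modulo $2\pi$,
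\begin{equation}\label{eq:gamma}
\gamma_{F,v}=\tfrac12a(x_v,x_w)+\tfrac12a(x_v,x_{w'})+\tau(x_v,x_{w'},\sigma_{F,vw'})-\tau(x_v,x_w,\sigma_{F,vw}).
\end{equation}
Both sides are continuous. When all values $x$ on $F$ are equal and tend to $T$, the polygon becomes ideal and both sides tend to $0$. Hence \eqref{eq:gamma} holds exactly.

Now add \eqref{eq:gamma} over the faces at $v$. Each edge $vw$ occurs once in each of the two roles. By the labelling property, $\sigma_{F,vw}$ is the same modulo $2\pi$ in its two faces. So the terms $\tau$ cancel.
\end{proof}

\begin{Remark}
With $X=x-T$, the exponential of $i$ times \eqref{eq:angle} reads
\[
\prod_w\frac{\vartheta(X_v-X_w+i\theta_{vw})\,\vartheta(X_v+X_w+i\theta_{vw})}{\vartheta(X_v-X_w-i\theta_{vw})\,\vartheta(X_v+X_w-i\theta_{vw})}=1.
\]
This is the elliptic Toda system of Q4 \cite{ABS,AS}. Here it is the Gauss equation of the surface, whereas the rational Toda system in \cite{HKY} is the holomorphic data.
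\end{Remark}

\section{Existence, uniqueness and holonomy}\label{sc:global}
We have
\begin{equation}\label{eq:mono}
-\partial_xa=\omega(x-y)+\omega(2T-x-y),\qquad \partial_ya=\omega(x-y)-\omega(2T-x-y).
\end{equation}
If $|x|,|y|<T$, then $|x-y|<2T-|x+y|$. By Lemma \ref{lem:omega} it follows that
\begin{equation}\label{eq:dom}
0<\partial_ya\le-\lambda\,\partial_xa\qquad\text{on }(-T,T)^2,
\end{equation}
where $\lambda<1$ depends only on $k$ and $\theta$.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
(1) The Hessian of $S$ in a direction $h$ is
\[
\sum_{e=vw}\bigl(\omega(x_v-x_w)(h_v-h_w)^2+\omega(2T-x_v-x_w)(h_v+h_w)^2\bigr).
\]
Each $\omega$ is positive and periodic, so this is bounded below by a positive multiple of $|h|^2$. Hence $S$ has exactly one critical point $x$, and it satisfies \eqref{eq:angle}.

If $x_v\ge T$, then every $a(x_v,x_w)$ is at most $0$. If $x_v\le-T$, then each integral defining $a(x_v,x_w)$ covers a full period, so $\sum_wa(x_v,x_w)\ge2\Theta_v$. Both cases contradict \eqref{eq:angle}, so $|x_v|<T$.

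Suppose that the minimum of $x$ is at most $0$ and is attained at $v$. By \eqref{eq:mono} and \eqref{eq:dom},
\[
2\pi=\sum_wa(x_v,x_w)\ge\sum_wa(x_v,x_v)\ge\sum_wa(0,0)=\Theta_v\ge2\pi.
\]
Thus $\Theta_v=2\pi$, and $x_w=x_v$ for all neighbours $w$. By connectedness all $\Theta_v$ equal $2\pi$, which contradicts \eqref{eq:GB}. Hence $x>0$.

(2) Lift $x$ to $\widetilde\G$. By Proposition \ref{prp:angle}, the product of the transitions around each vertex is a rotation by $2\pi$, that is, the identity. Since $\widetilde M$ is simply connected, there are motions $\Psi_F$ for which $\Psi_F^{-1}\Psi_{F'}$ is the transition across every edge. They define an unbranched CMC pair.

Conversely, any unbranched pair gives a solution $\tilde x:\V(\widetilde\G)\to(0,T)$ of \eqref{eq:angle}, by Proposition \ref{prp:angle}. Put $h=\tilde x-x$. Subtract the two equations and integrate \eqref{eq:dom} along the segment from $x$ to $\tilde x$. This gives $|h_v|\le\lambda\sup|h|$ for all $v$, with one $\lambda<1$, because only finitely many angles occur. So $h=0$. By Lemma \ref{lem:glue}, all $\Psi_F$ are then determined by one of them.

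(3) A deck transformation takes the pair to another unbranched pair. By (2) it acts as a motion, and this motion is unique. This gives the representation.

Extend $N$ to a $\rho_\mu$-equivariant piecewise smooth map $\widetilde M\to\Hy$ that sends edges to geodesic segments. The signed area $A_F$ of the image of a face satisfies
\[
A_F=\sum_{v\in F}(\pi-\gamma_{F,v})-2\pi.
\]
Indeed, the two sides agree modulo $2\pi$ by the Gauss--Bonnet formula. They are continuous in the values $x_v\in(0,T)$, and they are equal for a convex polygon. The angles at each vertex add up to $2\pi$, so
\[
\sum_FA_F=2\pi\bigl(\#\text{edges}-\#\text{faces}-\#\text{vertices}\bigr)=2\pi(2g-2).
\]
The total signed area of an equivariant map is $\pm2\pi$ times the Euler number of the representation. By Goldman's theorem \cite[Corollary C]{Go}, a representation into $\mathrm{PSL}_2\R$ with Euler number $\pm(2g-2)$ is discrete and faithful.

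(4) If $(R,t)$ is the transition from $F'$ to $F$, then $\Phi_{F'}=\Phi_FR$ and $g_{F'}=g_F+\Phi_Ft$. The function $u$ does not depend on $\mu$, so $\partial_\mu$ acts on $R$ as $\frac{2K}\pi(\partial_{s_1}+\partial_{s_2})$. By Lemma \ref{lem:glue}, the formula for $F$ implies the formula for $F'$. It holds for $F_0$.
\end{proof}

\section{Convergence to smooth surfaces}\label{sc:conv}
We keep the assumptions of Theorem \ref{thm:conv}, and $x$ is the solution of \eqref{eq:sg}. We first prove a substitute for the ring lemma of Rodin and Sullivan \cite{RS}. We then use barriers, as B\"ucking \cite{Bu} did for planar circle patterns. The zeros of $Q$ require an additional flux argument.

Let $r$ be the distance to $Z$ in the flat metric. For $p\in Z$ put $\beta_p=1-2\pi/\Theta_p\in(0,1)$. The function $\hat u+\beta_p\log r$ is smooth in a holomorphic coordinate at $p$. In flat coordinates this gives $|D^j\hat u|\le Cr^{-j}$ for $1\le j\le3$. Constants never depend on $\delta$, which is assumed to be small. Edges of $\G$ are shorter than $2\delta$.

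Summing \eqref{eq:sg} over a set $A$ of vertices gives
\begin{equation}\label{eq:flux}
\sum_{v\in A,\ w\notin A}\Omega(x_v-x_w)+\sum_{v\in A}\sum_w\Omega^*(x_v+x_w)=\sum_{v\in A}(\Theta_v-2\pi),
\end{equation}
because $\Omega$ is odd. Since $x>0$, all terms $\Omega^*$ are positive.

\subsection{Bounded differences}
\begin{Lemma}\label{lem:ring}
There is a constant $C_0$ with $|x_v-x_w|\le C_0$ for all edges $vw$.
\end{Lemma}
\begin{proof}
Suppose that $x_{v_0}-x_{w_0}\to\infty$ along a sequence of edges. Rescale by $1/\delta$ and pass to a subsequence. Since the angles are bounded, we may assume that the tilings, centred at $v_0$, converge to a rhombic tiling of the plane or of a cone with one singular point $p$. We may also assume that $x_v-x_{v_0}$ converges in $[-\infty,\infty]$ for every vertex $v$ of the limit graph.

Let $B$ be the set of vertices where this limit is not $-\infty$. Then $v_0\in B$ and $w_0\notin B$. On an edge $vw$ leaving $B$ we have $x_v-x_w\to\infty$, and hence
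\[
\liminf\Omega(x_v-x_w)\ge\pi-\theta_{vw}\ge\theta_0.
\]
Any finite number of these edges eventually leave a common superlevel set of $x$. For such a set all terms on the left of \eqref{eq:flux} are positive. By \eqref{eq:GB}, at most $4\pi(g-1)/\theta_0$ edges leave $B$. The limit graph has one end, so $B$ or its complement is finite.

Suppose that the complement is finite, and apply \eqref{eq:flux} to it. The first sum has upper limit at most $-\theta_0$. The second sum tends to $0$ by \eqref{eq:as3}, because $x<T$ and so $2T-x_v-x_w\to\infty$ for $v\notin B$. The right-hand side is non-negative, a contradiction.

Suppose that $B$ is finite. Then \eqref{eq:flux} gives
\[
\sum_{e\text{ leaving }B}(\pi-\theta_e)\le\sum_{v\in B}(\Theta_v-2\pi).
\]
So $B$ contains the singular point $p$, and the right-hand side is $\Theta_p-2\pi$. The duals of the edges leaving $B$ contain a simple closed polygon around $p$. These dual edges are diagonals of rhombi. So the interior angle of the polygon between consecutive sides $e^*$ and $e'^*$ is at least $(\theta_e+\theta_{e'})/2$. By the Gauss--Bonnet formula its exterior angles add up to $\Theta_p$. Hence $\Theta_p\le\sum(\pi-\theta_e)\le\Theta_p-2\pi$, again a contradiction.
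\end{proof}

\subsection{Barriers}
Let $b$ be a function with $|D^jb|\le Cr^{-j}$ for $1\le j\le3$, and let $e=vw$ be an edge on which $r/\delta$ is large. The edge $e$ and its dual $e^*$ bisect each other at a right angle, and $|e^*|/|e|=\cot(\theta/2)$. Taylor expansion at their midpoint and \eqref{eq:as1} give
\begin{equation}\label{eq:edge}
\Omega(b_v-b_w)=-\int_{e^*}\partial_\nu b+O(\delta^3r^{-3}),
\end{equation}
where $\nu$ is the unit vector from $v$ to $w$. The dual cell of $v$ has area $A_v=\frac12\delta^2\sum_w\sin\theta_{vw}$, which is comparable to $\delta^2$. If also $e^{|b|}\le C/r$, then \eqref{eq:edge}, the divergence theorem and \eqref{eq:as2} give
\begin{equation}\label{eq:cons}
L(b)_v=A_v\,(-\Delta b+2\sinh2b)(v)+O(\delta^3r^{-3}).
\end{equation}

Choose a smooth function $\chi\ge1$ on $M\setminus Z$ that equals $\log(1/r)$ plus a constant near $Z$. After adding a constant, we may assume $|\Delta\chi|\le\chi$. Choose a smooth function $\psi>0$ on $M\setminus Z$ that equals $1/r$ near $Z$. Fix $\varepsilon>0$ with $\varepsilon<\beta_p<1-\varepsilon$ for all $p\in Z$, and put
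\[
b^\pm=\hat u\pm(\varepsilon\chi-C_1\delta\psi).
\]

\begin{Lemma}\label{lem:barrier}
There are constants $C_1$ and $R$ such that, for small $\delta$, we have $b^-\le x\le b^+$ at all vertices with $r\ge(R-2)\delta$.
\end{Lemma}
\begin{proof}
We choose $C_1$, then $R\ge C_1$, then a small radius $r_0$, and finally $\delta$.

\emph{Step 1: $\pm L(b^\pm)_v>0$ whenever $r(v)\ge R\delta$.}
Since $R\ge C_1$, estimate \eqref{eq:cons} holds for $b^\pm$ with a constant that does not depend on $C_1$ or $R$. On $\{r\ge R\delta\}$ the quotient $\delta\psi/\chi$ tends to $0$ uniformly, so we may assume $C_1\delta\psi\le\varepsilon\chi/4$. Using the equation for $\hat u$ and $\sinh'\ge1$, we get
\[
\pm(-\Delta b^\pm+2\sinh2b^\pm)\ge2\varepsilon\chi+C_1\delta\,\Delta\psi.
\]
Near $Z$ we have $\Delta\psi=r^{-3}$, and a large $C_1$ absorbs the error in \eqref{eq:cons}. Away from $Z$ the term $2\varepsilon\chi$ absorbs all errors when $\delta$ is small.

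\emph{Step 2: a positive maximum can only occur near a zero.}
Let $\eta$ be the maximum of $x-b^+$ over the vertices with $r\ge(R-2)\delta$. Suppose that $\eta>0$ and that it is attained at a vertex $v$ with $r(v)\ge R\delta$. Then $x-\eta\le b^+$ at the neighbours of $v$, with equality at $v$. All these values lie in $(-T,T)$. This follows from Lemma \ref{lem:ring}, from $T=\log(1/\delta)+O(1)$, and from $\beta_p+\varepsilon<1$. Since $\Omega^*$ is increasing, \eqref{eq:dom} gives
\[
0=L(x)_v>L(x-\eta)_v\ge L(b^+)_v>0,
\]
which is absurd. The same argument applies to $b^--x$. So a positive maximum of either function is attained on the \emph{inner ring} $\{(R-2)\delta\le r<R\delta\}$ of some $p\in Z$. We work near this $p$, write $\beta=\beta_p$, and call $\{r_0\le r<r_0+2\delta\}$ the \emph{outer ring}.

\emph{Step 3: the upper bound.}
Suppose that $\eta=\max(x-b^+)>0$. By Step 2 and Lemma \ref{lem:ring},
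\[
x\ge(\beta+\varepsilon)\log(1/\delta)+\eta-C\ \text{ on the inner ring},\qquad x\le\eta+C\ \text{ on the outer ring}.
\]
So for small $\delta$ there is a function $\ell=(\beta+\varepsilon/2)\log(1/r)+\mathrm{const}$ with $\ell<x$ on the inner ring and $\ell>x$ on the outer ring. Let $A$ consist of the vertices with $r<R\delta$, and of those with $R\delta\le r<r_0$ and $x>\ell$. On every edge $vw$ leaving $A$ we have $x_v-x_w>\ell_v-\ell_w$.

The function $\ell$ is harmonic away from $p$. So the flux of $-\nabla\ell$ out of the union of the dual cells of $A$ is $(\beta+\varepsilon/2)\Theta_p$. The sum of $\delta^3r^{-3}$ over all edges with $r\ge(R-2)\delta$ is $O(1/R)$. By \eqref{eq:flux} and \eqref{eq:edge},
\[
\beta\Theta_p=\Theta_p-2\pi\ge\sum_{v\in A,\ w\notin A}\Omega(\ell_v-\ell_w)=(\beta+\varepsilon/2)\Theta_p+O(1/R).
\]
This is false for large $R$, so $x\le b^+$. Together with Lemma \ref{lem:ring}, this gives
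\begin{equation}\label{eq:upper}
e^{x}\le C(r+\delta)^{-\beta_p-\varepsilon}\qquad\text{at all vertices near }p.
\end{equation}

\emph{Step 4: the lower bound.}
Suppose that $\max(b^--x)>0$. In the same way we find $\ell=(\beta-\varepsilon/2)\log(1/r)+\mathrm{const}$ with $\ell>x$ on the inner ring and $\ell<x$ on the outer ring. Define $A$ as before, with $x<\ell$ in place of $x>\ell$. Now $x_v-x_w<\ell_v-\ell_w$ on the edges leaving $A$. By \eqref{eq:as3} and \eqref{eq:upper}, the second sum in \eqref{eq:flux} is at most $Cr_0^{2-2\beta-2\varepsilon}$, where $C$ does not depend on $r_0$. Hence
\[
\beta\Theta_p\le(\beta-\varepsilon/2)\Theta_p+O(1/R)+Cr_0^{2-2\beta-2\varepsilon}.
\]
This is false when $R$ is large and $r_0$ is then chosen small.
\end{proof}

\subsection{The surfaces}
\begin{proof}[Proof of Theorem {\rm\ref{thm:conv}}]
(1) Since $\varepsilon$ is arbitrary, Lemma \ref{lem:barrier} shows that $x\to\hat u$ uniformly on compact subsets of $M\setminus Z$. By \eqref{eq:x}, $u-x\to0$ wherever $x$ stays bounded. This proves (1). We also note that $u\le2Kx/\pi\le x+o(1)$ everywhere, because $(2K/\pi-1)T\to0$.

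(2) Let $e_0=(1,0,0)$. At the centre of a face $F$ put $f_F=\Psi_F(e_0/2)$ and $N_F=\Phi_Fe_0$. Interpolate $f$ and $N$ affinely on each half rhombus with vertices $F,v,w$, and project $N$ radially to $\Hy$.

Let $z$ be a flat coordinate with $z_v-z_F=\delta e^{i\varphi_{F,v}}$, and put $Y_1+iY_2=e^{i\mu}z$. As $k\to0$, the functions $\sn s$, $\cn s$, $\dn s$ at $s=2K\varphi/\pi$ equal $\sin\varphi$, $\cos\varphi$, $1$ up to $O(k^2)$. So (1) and \eqref{eq:model} give, uniformly on compact sets away from the zeros,
\begin{equation}\label{eq:diff}
\begin{aligned}
\Phi_F^{-1}df&=e^{\hat u}\,(0,\ dY_1,\ dY_2)+o(1),\\
\Phi_F^{-1}dN&=2\,(0,\ \cosh\hat u\;dY_1,\ \sinh\hat u\;dY_2)+o(1).
\end{aligned}
\end{equation}
The shape operator of $\hat f$ is $\mathcal B=\operatorname{diag}(1+e^{-2\hat u},1-e^{-2\hat u})$ in these coordinates. The second line of \eqref{eq:diff} therefore says that $N$ preserves orientation there, and that the metric induced by $N$ tends to the metric induced by $\hat N$.

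Fix two points $p_0\neq p_1$ of $\widetilde M$ that are not zeros. Apply a motion so that $f(p_0)=\hat f(p_0)$, $N(p_0)=\hat N(p_0)$, and $N(p_1)$ lies on the geodesic ray from $\hat N(p_0)$ through $\hat N(p_1)$. Away from the zeros, the maps $N\circ\hat N^{-1}$ are locally uniformly Lipschitz. Let $G$ be a locally uniform limit of a subsequence.

Then $|dG|\le1$ almost everywhere. By the weak continuity of Jacobians, $G$ pulls back the area form to itself. So $dG$ is an orientation-preserving isometry almost everywhere. Hence $G$ is a weak solution of the Cauchy--Riemann equations in the disc, and so it is a holomorphic local isometry. Its domain is connected, so it is the restriction of an isometry of $\Hy$. By the normalization it is the identity.

Thus $N\to\hat N$ locally uniformly away from the zeros, and $dN\to d\hat N$ weakly. The frames $\Phi_F$ are then locally bounded, and \eqref{eq:diff} gives $df=dN\circ\mathcal B^{-1}+o(1)$. So $df$ is locally bounded and converges weakly to $d\hat f$. Hence $f\to\hat f$ locally uniformly away from the zeros.

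Near a zero $p$, estimate \eqref{eq:upper} shows that $ke^u\to0$ uniformly. It also bounds $|\Phi_F^{-1}dN|$ and $|\Phi_F^{-1}df|$ by $Cr^{-\beta_p-\varepsilon}$, which is integrable along rays from $p$. So $N$, and then $f$, is equicontinuous at $p$, and the convergence extends over the zeros. Finally $f^*=f-(1-k^2\cosh^2u)^{1/2}N\to\hat f-\hat N$.

(3) The motion that belongs to a deck transformation is determined, continuously, by the values of $f$ and $N$ at $p_0$, at $p_1$ and at their images. So (3) follows from (2).
\end{proof}

\section{The Euclidean case}\label{sc:euclid}
The local theory carries over to $\R^3$. Let $\G$ be a labelled cellular decomposition of a disc with $\sum_{e\in\partial F}\theta_e=2\pi$ for every face. Define CMC pairs as in Definition \ref{def:pair}, but with orientation-preserving Euclidean isometries, with $u\in\R$, and with
\[
m^*(u,s)=\left(-\tfrac12\dn s,\ d^*\cn s,\ -d^*\sn s\right).
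\]
This interchanges $\cosh u$ and $\sinh u$ in $n$ and $c$. In \eqref{eq:x}, replace $1-k^2\cosh^2t$ by $1+k^2\sinh^2t$. Then $x$ ranges over $(-T,T)$.

\begin{Theorem}\label{thm:euclid}
For $x:\V(\G)\to(-T,T)$ the following are equivalent.
\begin{enumerate}
\item The function $x$ belongs to a CMC pair in $\R^3$ for one value of $\mu$.
\item It belongs to a CMC pair in $\R^3$ for every $\mu$.
\item At every interior vertex,
\[
\sum_w\bigl(\Omega_\theta(x_v-x_w)-\Omega^*_{\pi-\theta}(x_v+x_w)\bigr)\equiv\Theta_v\pmod{2\pi}.
\]
\end{enumerate}
In particular, an associated family is obtained from every critical point in $(-T,T)^{\V(\G)}$, with fixed boundary values, of
\[
\sum_{e=vw}\bigl(W_\theta(x_v-x_w)-W^*_{\pi-\theta}(x_v+x_w)\bigr)-\sum_v(\Theta_v-2\pi)x_v.
\]
\end{Theorem}
\begin{proof}
The identities \eqref{eq:id} hold for the Euclidean scalar and cross products, except that now $\langle n,n\rangle=1+k^2\sinh^2u$. As in Lemma \ref{lem:disc}, the stereographic coordinate of $n/|n|$ is holomorphic in $x+i\varphi$. For $u=0$ it is $ik\sn s/(1+\dn s)$, so it equals $iP(x+i\varphi-i\pi/2)$.

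The proof of Lemma \ref{lem:glue} is unchanged when $n_1$ and $n_2$ are independent. They are dependent only if $u_1+u_2=0$ and $s_1+s_2\equiv2K$ modulo $4K$. In that case $m(u_2,s_2)-m(u_1,s_1)$ is non-zero and has vanishing $0$-component, so it is not parallel to $n_1$. The four points are then not collinear, and the transition exists, is unique and is continuous there as well.

On the sphere, the denominator on the left of \eqref{eq:factor} becomes $1+\overline{P(z_0)}P(z)$. By \eqref{eq:P}, this replaces $z_0^*$ by $z_0^*+\pi i$. The factor $V$ still depends only on $x$, $y$ and $\sigma$ modulo $2\pi$. It is non-zero for all $\mu$ outside a discrete set, and it cancels around a vertex. The other factor becomes
\[
U(\theta)=\frac{\vartheta(y-x+i\theta)}{\vartheta(x+y-2T+i\theta-i\pi)},\qquad\text{with}\quad U(-\theta)=-\overline{U(\theta)}.
\]
We have $\vartheta(i\theta)\in i\R_{>0}$ and $\Omega_{\pi-\theta}(t-2T)=\Omega^*_{\pi-\theta}(t)-\theta$. By \eqref{eq:argtheta}, an edge therefore contributes
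\[
\arg U(-\theta)-\arg U(\theta)\equiv\pi-\theta-\Omega_\theta(x-y)+\Omega^*_{\pi-\theta}(x+y)\pmod{2\pi}
\]
to the angle of the rotation around a vertex. By continuity this holds for all $\mu$. So (3) says that the product of the transitions around each interior vertex is the identity, for one and then for every $\mu$.
\end{proof}

\section{Summary and open questions}
The CMC pairs defined here live on general graphs and are both integrable and variational. In $\R^{2,1}$ the functional is convex. This gives existence and uniqueness for every admissible labelling of a closed surface of genus at least two, an exact loop of Fuchsian representations, and convergence to the solutions of Hitchin and Wolf.

Several questions remain. In $\R^3$ the second term of the functional is concave, and we have no global existence theorem. Our functional depends on the radii, and we do not know whether it can be expressed through the area and volume of the surface. For a fixed graph, one may ask whether $(k,\mu)\mapsto\rho_\mu$ embeds a punctured disc in Teichm\"uller space, and how it meets Thurston's boundary as $k\to1$. It would also be interesting to discretize in this way the solutions of Hitchin's equations whose holonomy is not Fuchsian.

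\appendix
\section{Elliptic functions}\label{app}
We use standard properties of the Jacobi functions \cite{WW}.

The substitution $\cosh u=1/\dn(\xi,k')$ turns \eqref{eq:x} into $x=\pi\xi/(2K)$ with $0<\xi<K'$. So $x$ ranges over $(0,T)$. In Section \ref{sc:euclid} the corresponding substitution is $\sinh u=\sn(\xi,k')/\cn(\xi,k')$.

The shift $\zeta\mapsto\zeta+2K$ changes the sign of $\cn$ and fixes $\dn$. The shift $\zeta\mapsto\zeta+2iK'$ changes the signs of both. Together with $\dn^2-k'^2=k^2\cn^2$, this gives \eqref{eq:P}. The zeros of $P$ are the points where $\cn\zeta=0$ and $\dn\zeta=k'$. They are simple and lie at $\zeta\equiv\pm K$ modulo $4K$ and $4iK'$. So $P$ has degree two.

\begin{Lemma}\label{lem:omega}
On $\R$ the function $\omega_\theta$ is positive, even and $4T$-periodic. It is strictly decreasing on $[0,2T]$, and $\int_0^{2T}\omega_\theta=\pi-\theta$.
\end{Lemma}
\begin{proof}
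The first statement is clear. The integral is $\int_0^\infty\sin\theta\,(\cosh t-\cos\theta)^{-1}dt=\pi-\theta$. As a function of a complex variable, $\omega_\theta$ is even and elliptic with periods $4T$ and $2\pi i$, and it has simple poles at $\pm i\theta$ only. It is therefore real and injective on the boundary of the rectangle with vertices $0$, $2T$, $2T+\pi i$, $\pi i$. It tends to $+\infty$ as $t$ rises from $0$ to $i\theta$. So it decreases along the path from $i\theta$ through $0$ to $2T$.
\end{proof}

Now let $k=2\delta\to0$ and $\theta\in[\theta_0,\pi-\theta_0]$. The nome is $e^{-2T}=\frac14\delta^2(1+O(\delta^2))$. For $\tau\ge0$ we have $\sin\theta/(\cosh\tau-\cos\theta)=2\sin\theta\,e^{-\tau}+O(e^{-2\tau})$, and at $\tau=0$ this function equals $\cot(\theta/2)$. Inserting these facts in the series for $\omega_\theta$ gives
\begin{align}
\Omega(t)&=\cot(\theta/2)\,t+O(|t|^3+\delta^4)&&\text{for }|t|\le1,\label{eq:as1}\\
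\Omega^*(t)&=\delta^2\sin\theta\,\sinh t+O(\delta^4e^{2|t|})&&\text{for }|t|\le2T,\label{eq:as2}\\
0\le\Omega^*(t)&\le Ce^{t-2T}\le C\delta^2e^{t}&&\text{for }0\le t\le2T.\label{eq:as3}
\end{align}

\end{document}
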